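\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{THM}{Theorem}[section]
\newtheorem{LEMMA}[THM]{Lemma}

\newcommand{\Kmn}{K_{m\otimes n}}
\newcommand{\Knr}{K_n^{(r)}}
\newcommand{\pts}[1]{\langle #1\rangle}
\newcommand{\B}{\mathcal{B}}

\title{A short proof of the embedding theorems for bounded colorings of multipartite graphs and hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kam\v{c}ev, Sudakov and Volec proved that an edge-coloring of a complete multipartite graph, or of a complete uniform hypergraph, contains a properly colored (resp.\ rainbow) copy of any given subgraph with small degrees, provided that its color classes are locally (resp.\ globally) small. Their argument combines the lopsided Lov\'asz Local Lemma with a product version of the Lu--Sz\'ekely theorem.

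We give a short proof of all these statements from first principles. It consists of an exchange of two images, an extremal choice of a vertex set, and one computation of an expected value. In the multipartite case it also lowers the constants $110$ and $48$ to $22$ and $44$.
\end{abstract}

\section{Introduction}

Which subgraphs with a prescribed color pattern must an edge-colored graph contain? By the canonical Ramsey theorem \cite{rado}, every coloring of a large complete graph has a monochromatic, a lexicographic or a rainbow copy of a fixed graph $G$. When no color is used too often, one can hope for a rainbow copy even if $G$ is spanning.

An edge-coloring of a graph or hypergraph is \emph{globally $k$-bounded} if every color class has at most $k$ edges, and \emph{locally $k$-bounded} if every color class has maximum vertex degree at most $k$. It is \emph{$G$-rainbow} if in some copy of $G$ all colors are distinct, and \emph{$G$-proper} if in some copy of $G$ intersecting edges have distinct colors. We assume throughout that $G$ has at least one edge.

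For Hamilton cycles in $K_n$, bounds linear in $n$ were obtained by Bollob\'as and Erd\H{o}s \cite{bollobas} in the local setting, and by Albert, Frieze and Reed \cite{albert} in the global one. B\"ottcher, Kohayakawa and Procacci \cite{boettcher} treated all $n$-vertex graphs $G$ of maximum degree $\Delta$. They showed that locally $\frac{n-2}{22.4\Delta^2}$-bounded colorings of $K_n$ are $G$-proper and that globally $\frac{n}{51\Delta^2}$-bounded colorings are $G$-rainbow. Kam\v{c}ev, Sudakov and Volec \cite{ksv} extended these results to multipartite graphs and to hypergraphs. The purpose of this paper is to give a simpler proof of both extensions.

\subsection{Multipartite graphs}

Write $\Kmn$ for the complete $m$-partite graph whose parts have size $n$. The study of its colorings goes back to Erd\H{o}s and Spencer \cite{spencer}, who found Latin transversals, that is, rainbow perfect matchings, in globally bounded colorings of $K_{n,n}$. The next two theorems were proved in \cite{ksv} with $110$ in place of $22$ and $48$ in place of $44$.

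\begin{THM}\label{rainbow}
Let $G$ be an $m$-partite graph of maximum degree $\Delta$ with at most $n$ vertices in each part. Then every globally $\frac{n}{22\Delta^2}$-bounded coloring of $\Kmn$ is $G$-rainbow.
\end{THM}

\begin{THM}\label{proper}
For $G$ as in Theorem~\ref{rainbow}, every locally $\frac{n}{44\Delta^2}$-bounded coloring of $\Kmn$ is $G$-proper.
\end{THM}

A construction in \cite{ksv} shows that the order $n/\Delta^2$ cannot be improved when $\Delta$ is large compared with $m$.

\subsection{Properly colored and rainbow copies of hypergraphs}

Let $\Knr$ be the complete $r$-uniform hypergraph on $n$ vertices. For an $r$-uniform hypergraph $G$, let $\Delta_i(G)$ be the largest number of edges through a set of $i$ vertices. Thus $\Delta_{\ell+1}(G)=1$ says that distinct edges share at most $\ell$ vertices. The following theorem of \cite{ksv} generalizes the results of Dudek, Frieze and Ruci\'nski \cite{dudek} on Hamilton cycles.

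\begin{THM}\label{hyper}
For all $1\le \ell<r$ there is $\gamma>0$ with the following property. Let $G$ be an $r$-uniform hypergraph with at most $n$ vertices and $\Delta_{\ell+1}(G)=1$, and put $k=\frac{\gamma n^{r-\ell}}{\Delta_1(G)\Delta_\ell(G)}$. Then
\begin{enumerate}
\item[(i)] every locally $k$-bounded coloring of $\Knr$ is $G$-proper;
\item[(ii)] every globally $k$-bounded coloring of $\Knr$ is $G$-rainbow.
\end{enumerate}
\end{THM}

The proofs in \cite{ksv} have three layers. The lopsided local lemma is quoted. The negative dependency graph of Lu and Sz\'ekely \cite{lu} is then extended to products of random injections. Finally, the neighbors of a bad event are counted for each theorem in turn, with cases according to their shape and to whether they meet it in $G$ or in the host. The first two layers are still the standard route to statements of this kind; see \cite{kuang} for a recent use.

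Here one short lemma, proved in full in Section~\ref{sec:patterns}, replaces the first two layers. We exempt a set $S$ of vertices of $G$ and of the host from all constraints, at a fixed price per vertex, and show that the best choice of $S$ is the empty set. In Section~\ref{sec:copies}, a single expected value replaces the third layer, for all three theorems at once. No external result is used.

\section{Forbidden patterns in random bijections}\label{sec:patterns}

Let $U=U_1\cup\dots\cup U_m$ and $V=V_1\cup\dots\cup V_m$ be disjoint sets, each partitioned into $m$ parts of size $n$. We call the elements of $U\cup V$ \emph{points}. Let $\Omega$ be the set of bijections $f\colon U\to V$ with $f(U_i)=V_i$ for all $i$, and identify $f$ with the set of pairs $(u,f(u))$.

A \emph{pattern} is a subset $M$ of a member of $\Omega$. We write $\pts{M}$ for the set of its $2|M|$ points, and $p(M)$ for the probability that a uniformly random $f\in\Omega$ contains $M$. Conditioned on $f\supseteq M$, the preimage of a point of $V_i\setminus\pts{M}$ is uniform in $U_i\setminus\pts{M}$.

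\begin{LEMMA}\label{avoid}
Let $\B$ be a family of nonempty patterns, called \emph{bad}, each with at most $s$ pairs. Suppose that every point $x$ satisfies
\begin{equation}\label{load}
\sum_{M\in\B:\ x\in\pts{M}}p(M)\le\frac{1}{2es}.
\end{equation}
Then some $f\in\Omega$ contains no bad pattern.
\end{LEMMA}

\begin{proof}
For a set $S$ of points, let $F(S)$ consist of those $f\in\Omega$ in which every bad pattern has a point in $S$. Then $F(S)$ grows with $S$, and $F(U\cup V)=\Omega$. We must show that $F(\emptyset)$ is nonempty. Write $F(S,M)$ for the set of members of $F(S)$ that contain $M$.

\medskip\noindent
\textbf{Claim.} If $M$ is any pattern and $\pts{M}\subseteq T$, then $|F(T,M)|\le p(M)\,|F(T)|$.

\medskip
This is clear for $M=\emptyset$. Otherwise remove a pair $(u,v)$ from $M$ to get $M'$. If $u\in U_i$, put $W=U_i\setminus\pts{M'}$, so that $p(M)=p(M')/|W|$. Given $f\in F(T,M)$ and $w\in W$, exchange the images of $u$ and $w$ (possibly $w=u$). The resulting bijection $g$ contains $M'$. Every pair of $g\setminus f$ contains $u$ or $v$, and both are in $T$, so $g\in F(T)$. Moreover, $g$ determines $w=g^{-1}(v)$ and hence $f$. Thus $|W|\,|F(T,M)|\le|F(T,M')|$, and the claim follows by induction on $|M|$.

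\medskip
Now put $\beta=1-\frac{1}{2s}$ and choose $S$ to maximize
\[
\beta^{|S|}\,|F(S)|.
\]
The maximum is positive, so it suffices to show that $S=\emptyset$. Suppose that $x\in S$. Every $f\in F(S)\setminus F(S\setminus\{x\})$ contains a bad pattern $M$ with $x\in\pts{M}$, and so lies in $F(S\cup\pts{M},M)$. The set $S\cup\pts{M}$ has at most $2s-1$ points outside $S$, so maximality gives
\[
|F(S\cup\pts{M})|\le\beta^{-(2s-1)}|F(S)|,\qquad\text{where}\quad \beta^{-(2s-1)}=\Bigl(1+\frac1{2s-1}\Bigr)^{2s-1}<e.
\]
By the claim and \eqref{load},
\[
|F(S)|-|F(S\setminus\{x\})|\le\sum_{M\in\B:\ x\in\pts{M}}p(M)\,|F(S\cup\pts{M})|<\frac{|F(S)|}{2s}.
\]
Hence $|F(S\setminus\{x\})|>\beta|F(S)|$, contrary to the choice of $S$.
\end{proof}

Lemma~\ref{avoid} is a local lemma for bijections, and we claim no novelty for its statement. It also follows from the negative dependency graph of \cite{lu,ksv} and the cluster expansion lemma \cite{bissacot}, applied with cliques as in \cite{boettcher}; see also \cite{kolipaka}. Our contribution is the direct proof, whose ingredients have the following origins. The exchange of images is due to Erd\H{o}s and Spencer \cite{spencer}, and the claim is the part of negative dependency that we need. Comparing two counts that differ in one vertex is the method of Rosenfeld \cite{rosenfeld} and of Wanless and Wood \cite{wanless}, who apply it inductively to colorings. Inductive proofs of the local lemma make a similar comparison for sets of events; see \cite{harvey} for short ones. Maximizing a count against an exponential weight is borrowed from arguments about spread families \cite{alweiss,kupavskii}.

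\section{Properly colored and rainbow copies of $m$-partite graphs and hypergraphs}\label{sec:copies}

The only role of the coloring is to say which pairs of edges may not be used together. We therefore work with an arbitrary family of such pairs, as in the systems of conflicts of Coulson and Perarnau \cite{coulson}. The sets $U$, $V$ and $\Omega$ are those of Section~\ref{sec:patterns}.

\begin{THM}\label{clash}
Let $1\le\ell<r$ and $n\ge2r$, and let $G$ be an $r$-uniform hypergraph on $U$ with $\Delta_{\ell+1}(G)=1$. Suppose that some unordered pairs of distinct $r$-subsets of $V$ are declared to \emph{clash}, and that each $r$-set clashes with at most $d$ others. If
\begin{equation}\label{cond}
11\,r\,d\,\Delta_1(G)\Delta_\ell(G)\le\binom{n-r-\ell}{r-\ell},
\end{equation}
then there is $f\in\Omega$ such that no two edges of $f(G)$ clash.
\end{THM}

\begin{proof}
Call a pattern bad if its domain is the union of two edges of $G$ and it maps these edges to clashing sets. We verify \eqref{load} with $s=2r$.

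Fix a point $x$, choose $f\in\Omega$ uniformly at random, and let $(u,v)$ be the pair of $f$ containing $x$. The sum in \eqref{load} is the expected number of bad patterns in $f$ that contain this pair. Each such pattern is the restriction of $f$ to $a\cup f^{-1}(h)$, where $a$ is an edge through $u$, the set $h$ clashes with $f(a)$, and $f^{-1}(h)$ is an edge.

Expose the pair $(u,v)$ and fix one of the at most $\Delta_1(G)$ choices of $a$. Expose $f$ on $a$ and fix one of the at most $d$ choices of $h$. If $|h\cap f(a)|>\ell$, then $f^{-1}(h)$ is not an edge, because $\Delta_{\ell+1}(G)=1$. Otherwise take an $\ell$-set $L$ with $h\cap f(a)\subseteq L\subseteq h$, and expose $f^{-1}$ on $L$. At most $\Delta_\ell(G)$ edges $b$ contain $f^{-1}(L)$. For each of them there are $(r-\ell)!$ bijections from $h\setminus L$ to $b\setminus f^{-1}(L)$. We have exposed at most $r+\ell$ pairs, none of which meets $h\setminus L$. So the conditional probability that $f^{-1}(h)=b$ is at most
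\[
\frac{(r-\ell)!}{(n-r-\ell)(n-r-\ell-1)\cdots(n-2r+1)}=\binom{n-r-\ell}{r-\ell}^{-1}.
\]
Summing over $b$, $h$ and $a$, we find that the expectation is at most
\[
d\,\Delta_1(G)\Delta_\ell(G)\binom{n-r-\ell}{r-\ell}^{-1}\le\frac1{11r}<\frac1{4er}.
\]
Lemma~\ref{avoid} now gives the required $f$.
\end{proof}

To deduce the theorems of the introduction, let $V$ be the vertex set of the host, and add isolated vertices to $G$ so that its vertex set is $U$. When we seek a rainbow copy, two edges of the host clash if they have the same color. When we seek a properly colored copy, they clash if they have the same color and intersect. There are no other clashes. A $k$-bounded coloring of a host with at least one edge has $k\ge1$, and we may take $d=k-1$ in the global case and $d=r(k-1)$ in the local case.

\begin{proof}[Proof of Theorems~\ref{rainbow} and~\ref{proper}]
Let $U_i$ and $V_i$ be the parts of $G$ and of $\Kmn$, so that every $f\in\Omega$ embeds $G$ in $\Kmn$. For $r=2$ and $\ell=1$, condition \eqref{cond} reads $22d\Delta^2\le n-3$. In Theorem~\ref{rainbow} we have $k=\frac{n}{22\Delta^2}$ and $d=k-1$, so $22d\Delta^2=n-22\Delta^2$. In Theorem~\ref{proper} we have $k=\frac{n}{44\Delta^2}$ and $d=2(k-1)$, so $22d\Delta^2=n-44\Delta^2$. In both cases $k\ge1$ gives $n\ge 22$, and Theorem~\ref{clash} applies.
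\end{proof}

\begin{proof}[Proof of Theorem~\ref{hyper}]
Take $m=1$ and $\gamma=\frac{1}{11r^2(4r)^{r-\ell}}$. Then $k\ge1$ gives $n\ge4r$. In both (i) and (ii) we have $d\le rk$, and so
\[
11\,r\,d\,\Delta_1(G)\Delta_\ell(G)\le\Bigl(\frac{n}{4r}\Bigr)^{r-\ell}\le\Bigl(\frac{n-r-\ell}{r-\ell}\Bigr)^{r-\ell}\le\binom{n-r-\ell}{r-\ell}.
\]
Thus Theorem~\ref{clash} applies.
\end{proof}

\section{Concluding remarks}

With $m=1$ and $r=2$, Theorem~\ref{clash} shows that every globally $\frac{n}{22\Delta^2}$-bounded coloring of $K_n$ is $G$-rainbow for every $n$-vertex graph $G$ of maximum degree $\Delta$. This improves the constant $51$ of \cite{boettcher}. For properly colored copies in $K_n$, their constant $22.4$ is better than our $44$.

For $\Delta$ much smaller than $m$, the paper \cite{ksv} obtains the larger bound of order $mn/\Delta^2$ by quoting a theorem of Sudakov and Volec \cite{volec} on nearly complete hosts. Lemma~\ref{avoid} covers this range too. Let the host have $N\ge4$ vertices, each with at most $t$ non-neighbors. Use a single part of size $N$, and also call a two-pair pattern bad if it maps an edge of $G$ to a non-edge. After exposing the pair containing $x$, we see that these patterns add at most $t\Delta/(N-1)$ to the sum in \eqref{load}. A copy of $G$ without clashes therefore exists whenever
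\[
\frac{d\Delta^2}{N-3}+\frac{t\Delta}{N-1}\le\frac1{22}.
\]
For $\Kmn$ the second term is at most $\Delta/m$, so for $\Delta\le m/44$ it suffices that $d\le\frac{mn-3}{44\Delta^2}$.

Finally, the proof of Lemma~\ref{avoid} shows that the maximum is attained at $S=\emptyset$. Comparing with $S=U\cup V$, we get that at least a $\bigl(1-\frac1{4r}\bigr)^{2mn}$ fraction of all bijections in $\Omega$ satisfy the conclusion of Theorem~\ref{clash}.

\begin{thebibliography}{99}\small

\bibitem{albert} M.~Albert, A.~Frieze and B.~Reed, Multicoloured Hamilton cycles, \emph{Electron. J. Combin.} 2 (1995), R10.

\bibitem{alweiss} R.~Alweiss, S.~Lovett, K.~Wu and J.~Zhang, Improved bounds for the sunflower lemma, \emph{Ann. of Math.} 194 (2021), 795--815.

\bibitem{bissacot} R.~Bissacot, R.~Fern\'andez, A.~Procacci and B.~Scoppola, An improvement of the Lov\'asz local lemma via cluster expansion, \emph{Combin. Probab. Comput.} 20 (2011), 709--719.

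\bibitem{bollobas} B.~Bollob\'as and P.~Erd\H{o}s, Alternating Hamiltonian cycles, \emph{Israel J. Math.} 23 (1976), 126--131.

\bibitem{boettcher} J.~B\"ottcher, Y.~Kohayakawa and A.~Procacci, Properly coloured copies and rainbow copies of large graphs with small maximum degree, \emph{Random Structures Algorithms} 40 (2012), 425--436.

\bibitem{coulson} M.~Coulson and G.~Perarnau, Rainbow matchings in Dirac bipartite graphs, arXiv:1711.02916.

\bibitem{dudek} A.~Dudek, A.~Frieze and A.~Ruci\'nski, Rainbow Hamilton cycles in uniform hypergraphs, \emph{Electron. J. Combin.} 19 (2012), P46.

\bibitem{rado} P.~Erd\H{o}s and R.~Rado, A combinatorial theorem, \emph{J. London Math. Soc.} 25 (1950), 249--255.

\bibitem{spencer} P.~Erd\H{o}s and J.~Spencer, Lopsided Lov\'asz Local Lemma and Latin transversals, \emph{Discrete Appl. Math.} 30 (1991), 151--154.

\bibitem{harvey} N.~J.~A.~Harvey and J.~Vondr\'ak, Short proofs for generalizations of the Lov\'asz Local Lemma: Shearer's condition and cluster expansion, arXiv:1711.06797.

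\bibitem{ksv} N.~Kam\v{c}ev, B.~Sudakov and J.~Volec, Bounded colorings of multipartite graphs and hypergraphs, \emph{European J. Combin.} 66 (2017), 235--249.

\bibitem{kolipaka} K.~Kolipaka, M.~Szegedy and Y.~Xu, A sharper local lemma with improved applications, in \emph{Proceedings of APPROX--RANDOM 2012}, 603--614.

\bibitem{kuang} P.~Kuang and Y.~Wang, Graham's rearrangement conjecture in finite groups, arXiv:2612.02209.

\bibitem{kupavskii} A.~Kupavskii and D.~Zakharov, Spread approximations for forbidden intersections problems, \emph{Adv. Math.} 445 (2024), 109653.

\bibitem{lu} L.~Lu and L.~Sz\'ekely, Using Lov\'asz Local Lemma in the space of random injections, \emph{Electron. J. Combin.} 14 (2007), R63.

\bibitem{rosenfeld} M.~Rosenfeld, Another approach to non-repetitive colorings of graphs of bounded degree, \emph{Electron. J. Combin.} 27 (2020), P3.43.

\bibitem{volec} B.~Sudakov and J.~Volec, Properly colored and rainbow copies of graphs with few cherries, \emph{J. Combin. Theory Ser. B} 122 (2017), 391--416.

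\bibitem{wanless} I.~M.~Wanless and D.~R.~Wood, A general framework for hypergraph colouring, arXiv:2008.00775.

\end{thebibliography}

\end{document}
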